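\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Continuous Casimirs in 3D magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Casimir of ideal 3D magnetohydrodynamics which is continuous on magnetic fields of H\"older class $C^s$, $s<1$, is a function of the magnetic helicity and the cross-helicity. No differentiability is assumed, and the statement is false for every $s\ge1$. The same method classifies the regular Casimirs on $C^k$ fields for all $1\le k\le\infty$, including the cases $k=2,3$ that had been left open.
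\end{abstract}

\section{Introduction}

An ideal fluid filling a closed three-manifold $M$ transports its vorticity $\omega$ by volume-preserving diffeomorphisms. Hence every functional invariant under these diffeomorphisms is conserved, the classical example being the helicity $\int_M\omega\cdot\curl^{-1}\omega$. In magnetohydrodynamics (MHD) the transported field is the magnetic field $B$, and there are two classical invariants of the coadjoint action, or Casimirs: the magnetic helicity and the cross-helicity. The question whether there are others goes back to Arnold and Khesin \cite[Section I.9]{AK}.

The known uniqueness theorems concern \emph{regular} invariants, that is, continuously differentiable functionals whose derivative is an integral operator with a kernel as smooth as the field. For $C^1$ vorticities, uniqueness was proved by Kudryavtseva \cite{Ku} (for flows with a cross-section) and by Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT}. Khesin, Peralta-Salas and Yang proved it for MHD on $C^1$ fields \cite{KPY1}, and then for both theories on $C^k$ fields with $k\ge4$ \cite{KPY2}, leaving $k=2,3$ open. Some hypothesis is needed: Cardona, Chaidez and Torres de Lizaur \cite{CCT} showed that there are many $C^1$-continuous invariants independent of helicity.

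In this paper we show that below one derivative \emph{continuity alone} forces a Casimir to be a function of the two helicities. This threshold is exact in the H\"older scale, and the result covers, for example, all Casimirs continuous on the energy space. For differentiable Casimirs we obtain one statement on smooth fields which contains the theorems of \cite{EPT,KPY1,KPY2} on uniqueness of the helicities and settles $k=2,3$.

Both results rest on an elementary reconnection of field lines, which we call a planar move. A continuous Casimir does not see such a move, because the fields before and after it can be folded by volume-preserving diffeomorphisms to the same H\"older limit. The folding is inspired by the Sakharov--Zeldovich relaxation of an unlinked magnetic ring \cite[Section III.3]{AK}, by Whitney's example \cite{Wh} and its relatives in \cite{ABC}, and by the Peano snakes of \cite{ACM}. We then show that planar moves destroy all local information except the Calabi invariant. The relation of this invariant to helicity is due to Gambaudo and Ghys \cite{GG}, and it is also central in \cite{Ku,ES}.

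Section~\ref{sec:set} contains the definitions and the main theorem. Section~\ref{sec:proof} proves it in five steps, using two lemmas that are established in Section~\ref{sec:app}.

\section{Geometric settings}\label{sec:set}

\subsection{The coadjoint action and the two helicities}

Let $M$ be a closed, connected, oriented Riemannian three-manifold with volume form $\mu$. We identify a vector field $B$ with the $2$-form $\beta=i_B\mu$ and use either as the argument of a functional. For a $1$-form $a$, the field corresponding to $da$ is denoted by $\curl a$. Fields of this form are called exact, and $\X$ is the space of smooth exact fields with the $C^\infty$ topology. The MHD equations
$$
\partial_t\omega=[\omega,v]-[\curl B,B],\qquad \partial_tB=[B,v],\qquad \omega=\curl v,
$$
move the pair $(\omega,B)$ along a coadjoint orbit of $\mathrm{SDiff}(M)\ltimes\X^*$. As in \cite{KPY1}, the infinitesimal action of a pair $(v,A)$ of divergence-free fields is $([\omega,v]-[A,B],[B,v])$.

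\begin{definition}
A real function $F$ on a space of pairs containing $\X\times\X$ is a \emph{Casimir} if, for all $(\omega,B)\in\X\times\X$,
\begin{equation}\label{eq:cas}
F(\Phi_*\omega,\Phi_*B)=F(\omega,B)=F(\omega+[A,B],B)
\end{equation}
for every $\Phi$ in the identity component of $\mathrm{SDiff}(M)$ and every smooth divergence-free $A$.
\end{definition}

The formula $H(\curl a,B)=\int_Ma\wedge\beta$ defines a symmetric bilinear form on $\X$. The \emph{magnetic helicity} $H(B,B)$ and the \emph{cross-helicity} $H(\omega,B)$ are Casimirs. Replacing $\beta$ by $\beta+d\alpha$ changes the magnetic helicity by
\begin{equation}\label{eq:hel}
2\int_M\alpha\wedge\beta+\int_M\alpha\wedge d\alpha .
\end{equation}

\subsection{The main theorem}

For $0\le s\le\infty$ let $\X^s$ be the completion of $\X$ in the $C^s$ topology. Let $\X^{1-}=\bigcap_{s<1}\X^s$, with the topology of convergence in every $C^s$, $s<1$.

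\begin{definition}
A function $F$ on $\X\times\X$ is \emph{weakly regular} if for all smooth $1$-forms $a,b$
$$
\frac{d}{dt}\Big|_{t=0}F(\omega+t\curl a,\,B+t\curl b)=\int_M\big(a(J_1)+b(J_2)\big)\,\mu ,
$$
where $J_1,J_2$ are continuous vector fields, and the maps $(\omega,B)\mapsto J_i$ are continuous from the $C^\infty$ to the $C^0$ topology.
\end{definition}

Such an $F$ is continuous and obeys the chain rule along smooth paths.

\begin{theorem}\label{thm:main}
Let $F$ be a Casimir. Assume that either
\begin{itemize}
\item[(a)] $F$ is defined and continuous on $\X\times\X^{1-}$, or
\item[(b)] $F$ is defined on $\X\times\X$ and is weakly regular.
\end{itemize}
Then $F(\omega,B)=f\big(H(B,B),H(\omega,B)\big)$ for a continuous function $f:\R^2\to\R$. In case (b), $f$ is of class $C^1$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $r,s\in[0,\infty]$. All continuous Casimirs on $\X^r\times\X^s$ are functions of the two helicities if and only if $s<1$. All continuous Casimirs on the completion of $\X\times\X$ in the energy norm $\|\curl^{-1}\omega\|_{L^2}+\|B\|_{L^2}$ are functions of the two helicities.
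\end{corollary}

\begin{proof}
The positive statements follow from (a) by restriction and density. For $s\ge1$ we use invariants of zeros, as suggested in \cite[Remark I.9.4]{AK} and used in \cite{CCT}. Take a smooth function $\vartheta$ that vanishes on $[-1,1]$ and is positive elsewhere, and put
$$
F(\omega,B)=\sum_{B(p)=0}\vartheta\big(\det DB(p)\big).
$$
The zeros with $|\det DB|\ge1/2$ form a compact discrete set. Under a $C^1$-small perturbation they persist, and all other zeros have $|\det DB|<1$. So $F$ is a continuous Casimir. If $B$ has zero helicity and a nondegenerate zero, then $F(0,tB)>0=F(0,0)$ for large $t$, although both helicities vanish.
\end{proof}

\begin{corollary}\label{cor:reg}
Let $1\le k\le\infty$, and let $F$ be a $C^1$ Casimir on $\X^k\times\X^k$ with $DF(\xi_1,\xi_2)=\int_M(K_1\cdot \xi_1+K_2\cdot \xi_2)\,\mu$. Assume that $K_1,K_2$ are continuous maps from $\X^k\times\X^k$ to the space of $C^1$ fields. Then $F$ is a $C^1$ function of the two helicities.
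\end{corollary}

Indeed, (b) applies to the restriction of $F$ to smooth pairs, with $J_i=\curl K_i$. The case $k=1$ is the main theorem of \cite{KPY1}. For $k\ge4$, the kernel is assumed in \cite{KPY2} to be continuous with values in $\X^k$.

\begin{remark}
Taking $F$ independent of $\omega$ gives the corresponding statements in hydrodynamics. In particular, an $\mathrm{SDiff}(M)$-invariant continuous function on $\X^s$, $s<1$, is a function of helicity.
\end{remark}

\begin{remark}
The proof of (a) uses continuity at some non-Lipschitz fields. We make no claim about functionals defined only on smooth fields and continuous there in a weak norm; compare the continuity theorem for trunkenness in \cite{DR}. The counterexample in Corollary~\ref{cor:sharp} is smooth on $\X\times\X$, so the assumption on the $J_i$ in (b) cannot simply be dropped.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

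Throughout, $F$ satisfies (a) or (b), and all fields are smooth unless stated otherwise. We write $Z(B)$ for the zero set of $B$, and call $B$ \emph{nondegenerate} if $\det DB\ne0$ on $Z(B)$. Such fields have finitely many zeros and are dense in $\X$.

\medskip
\noindent\textbf{Step 1: Casimirs do not see planar moves.}
Let $W\subset M$ be open, and let $g\in C^\infty(W)$ satisfy $dg\neq0$ and $dg\wedge\beta=0$ at every point of $W$. A \emph{planar move} in $W$ is a replacement
$$
\beta\longmapsto\beta+d(u\,dg),\qquad u\in C_c^\infty(W).
$$
The new field is again tangent to the level surfaces of $g$, but its lines may be connected differently. Planar moves are reversible, and they preserve the magnetic helicity by \eqref{eq:hel}. We write $\beta\approx_V\beta'$ if $\beta'$ is obtained from $\beta$ by finitely many planar moves in open subsets of $V$.

\begin{proposition}\label{prop:move}
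If $\beta\approx_V\beta'$ and $\omega=0$ on $V$, then $F(\omega,\beta)=F(\omega,\beta')$.
\end{proposition}

We need one lemma for each case of the theorem. Both are proved in Section~\ref{sec:app}. A field in $\R^3$ is called \emph{horizontal} if its $z$-component vanishes.

\begin{lemma}\label{lem:fold}
There are concentric closed cubes $Q_\infty\subset Q_1\subset\R^3$ and volume-preserving diffeomorphisms $\Phi_n$, isotopic to the identity through such diffeomorphisms supported in the interior of $Q_1$, with the following property. For every smooth horizontal field $X$ on $Q_1$, the sequence $\Phi_{n*}X$ converges in $C^s$ for all $s<1$. If $X$ is supported in $Q_\infty$, the limit is zero.
\end{lemma}

\begin{lemma}\label{lem:int}
Suppose that to each $B\in\X$ is assigned a first integral $P_B\in C^1(M)$ of $B$, and that $B\mapsto\nabla P_B$ is continuous from the $C^\infty$ to the $C^0$ topology. Then every $P_B$ is constant.
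\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:move}]
It suffices to treat one move $\beta'=\beta+d(u\,dg)$ in $W\subset V$.

\emph{Case (a).} Each point of $W$ is the centre of a coordinate cube $Q_1\subset W$ in which $z$ is an affine function of $g$ and $\mu$ is a constant multiple of $dx\wedge dy\wedge dz$. Splitting $u$ by a partition of unity, we may assume that $u$ is supported in the corresponding $Q_\infty$. Both $B$ and $B'$ are horizontal on $Q_1$, and $B'-B$ is supported in $Q_\infty$. By Lemma~\ref{lem:fold}, $\Phi_{n*}B$ and $\Phi_{n*}B'$ have a common limit $B_\infty\in\X^{1-}$. Since $\Phi_{n*}\omega=\omega$, invariance and continuity give $F(\omega,B)=F(\omega,B_\infty)=F(\omega,B')$.

\emph{Case (b).} As in \cite{KPY1}, differentiating \eqref{eq:cas} shows that the fields $J_1\times B$ and $J_1\times\omega+J_2\times B$ are $L^2$-orthogonal to all divergence-free fields. So they are gradients of $C^1$ functions. The first is pointwise orthogonal to $B$, and hence vanishes by Lemma~\ref{lem:int}, applied with $\omega$ fixed. The second is then also orthogonal to $B$, and vanishes for the same reason.

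Consequently $J_2\times B=0$ on $W$, for every $B$. At a zero $p\in W$ of $B$, apply this to $B+\epsilon X$, divide by $\epsilon$ and let $\epsilon\to0$. Since $X(p)$ is arbitrary, $J_2(p)=0$. Therefore $dg(J_2)=0$ on $W$ whenever $dg(B)=0$ on $W$. The derivative of $F(\omega,\beta+t\,d(u\,dg))$ in $t$ is thus $\int u\,dg(J_2)\,\mu=0$.
\end{proof}

\medskip
\noindent\textbf{Step 2: Planar moves in a flow box.}
We first record a way to produce moves. Suppose that $\beta=dX\wedge dY$ and $\beta'=dX'\wedge dY'$ on an open set $V$, and $\beta=\beta'$ elsewhere. Suppose also that the differentials of the four functions vanish nowhere, and that $X'-X$ and $Y'-Y$ have compact support in $V$. Then
\begin{equation}\label{eq:clebsch}
\beta\approx_V\beta',
\end{equation}
since $dX\wedge dY\mapsto dX'\wedge dY\mapsto dX'\wedge dY'$ are planar moves, with $g=Y$ and $g=X'$ respectively.

A \emph{flow box} for $\beta$ is a chart $V=D\times I$, with $D$ an open rectangle and $I$ an open interval, in which $\beta$ equals $\sigma=\rho(x,y)\,dx\wedge dy$ with $\rho>0$. We write $\sigma=d\psi\wedge dy$, where $\partial_x\psi=\rho$. A form $\beta'=\beta+d\alpha$ is \emph{admissible} if $\alpha$ has compact support in $V$ and $\beta'$ is positive on each slice $D\times\{z\}$.

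\begin{proposition}\label{prop:box}
If $\beta'$ is admissible and has the same helicity as $\beta$, then $\beta\approx_V\beta'$.
\end{proposition}

\begin{proof}
The lines of an admissible field cross $V$ from bottom to top, and so define a holonomy $\phi:D\to D$. This map preserves $\sigma$ and has compact support. Admissible forms make up a convex set and $D$ is a disc, so $\phi$ belongs to the group $\mathrm{Ham}_c(D,\sigma)$.

Let $\pi:V\to D$ be the projection to the bottom along the lines of $\beta'$. Then $\beta'=dX\wedge dY$ on $V$, where $(X,Y)=(\psi,y)\circ\pi$. Outside a compact subset of $V$ the map $\pi$ is determined by $\phi$. By \eqref{eq:clebsch}, admissible forms with the same holonomy are equivalent under $\approx_V$. Denote their class by $[\phi]$.

Every $\phi\in\mathrm{Ham}_c(D,\sigma)$ is the holonomy of a form $\beta+d(h\,dz)$. Here $h$ is a Hamiltonian generating $\phi$, with time variable $z$, and it can be supported in any prescribed subinterval of $I$. By \eqref{eq:hel}, the helicity of this form exceeds that of $\beta$ by $2\int h\,dz\wedge\sigma$, a fixed nonzero multiple of the Calabi invariant of $\phi$. So the holonomy of the form in the statement has zero Calabi invariant. By Banyaga's theorem \cite{Ba}, the kernel of the Calabi homomorphism is the commutator subgroup of $\mathrm{Ham}_c(D,\sigma)$. It therefore suffices to prove that
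\begin{equation}\label{eq:comm}
[\phi_2\phi_1\phi_0]=[\phi_1\phi_2\phi_0]\qquad\text{for all }\phi_0,\phi_1,\phi_2 ,
\end{equation}
for then multiplying a holonomy on the left by a commutator does not change its class.

Generate $\phi_j$ by a Hamiltonian $h_j$ supported in a closed box $R_j=D'\times I_j\subset V$, where $I_0<I_1<I_2$ are disjoint intervals of equal length. Put $\beta_1=\beta+d((h_0+h_1+h_2)\,dz)$. Let $\beta_2$ be the same form with $h_1$ and $h_2$ exchanged by vertical translations. These forms represent the two sides of \eqref{eq:comm}.

Choose a compactly supported diffeomorphism $\Theta$ of $V$ that preserves $y$, is the identity near $R_0$, and exchanges neighbourhoods of $R_1$ and $R_2$ by vertical translations. It is obtained from an isotopy of the $(x,z)$-rectangle exchanging two subrectangles, by letting the isotopy parameter be a cut-off function of $y$. It need not preserve volume. By \eqref{eq:clebsch}, applied to $(X,Y)$ and $(X,Y)\circ\Theta$, we have $\Theta^*\beta_1\approx_V\beta_1$. On the other hand,
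$$
\Theta^*\beta_1=\beta_2+d(u\,dy),\qquad u=\psi\circ\Theta-\psi .
$$
The function $u$ has compact support in $W=V\setminus(R_0\cup R_1\cup R_2)$, and $dy\wedge\beta_2=0$ on $W$. So this is a planar move, and \eqref{eq:comm} follows.
\end{proof}

\medskip
\noindent\textbf{Step 3: Dependence on the vorticity.}
Let $\N(B)$ be the set of smooth $1$-forms $a$ such that $F(\omega+t\curl a,B)=F(\omega,B)$ for all $\omega\in\X$ and $t\in\R$. It is a closed linear subspace of $\Omega^1(M)$.

\begin{lemma}\label{lem:vort}
Let $Z(B)$ be finite. If $a$ vanishes near $Z(B)$ and $\int a\wedge\beta=0$, then $a\in\N(B)$.
\end{lemma}

\begin{proof}
Let $J$ be a distributional vector field annihilating $\N(B)$. By the Hahn--Banach theorem it suffices to show that $J$ is a constant multiple of $B$ on $M\setminus Z(B)$. Since this set is connected, we may argue locally.

Take coordinates near $\overline D\times[-3\ell,3\ell]$ with $B=\partial_z$ and $\mu=dx\wedge dy\wedge dz$. Put $V_0=D\times(-\ell,\ell)$ and $V_-=D\times(-3\ell,-2\ell)$. Every point outside $Z(B)$ lies in such a $V_-$. We use two consequences of the second identity in \eqref{eq:cas}.

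First, let $\varphi_t$ be the flow of any $\tilde B\in\X$, and let $\xi\in\X$. Then $\varphi_{t*}\xi-\xi=[A,\tilde B]$ for $A=\int_0^t\varphi_{s*}\xi\,ds$. Hence
\begin{equation}\label{eq:slide}
F(\omega+\xi,\tilde B)=F(\omega+\varphi_{t*}\xi,\tilde B).
\end{equation}
Second, any $\omega=\curl b$ can be made to vanish on $V_0$ by adding a field $[A,B]$. Indeed, take $A=\curl\tilde b$ with $\partial_z\tilde b=b$ on $V_0$. Then $[A,B]=-\partial_zA=-\omega$ there.

Now let $h\in C_c^\infty(D)$ have zero mean, with Hamiltonian field $X_h$ and flow $\phi_s$. Let $\chi\in C_c^\infty(-\ell,\ell)$ have integral one, and put $\beta'=\beta+s\,d(\chi(z)h\,dz)$. Proposition~\ref{prop:box} gives $\beta\approx_{V_0}\beta'$. Let $\varphi,\varphi'$ be the time-$5\ell$ maps of $B,B'$. Both take $V_-$ to $D\times(2\ell,3\ell)$, and $\varphi^{-1}\varphi'=\phi_s\times\mathrm{id}$ on $V_-$.

Let $\xi=\curl a$ with $a$ supported in $V_-$, and suppose that $\omega=0$ on $V_0$. Using Proposition~\ref{prop:move} and \eqref{eq:slide} alternately, we get
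\begin{align*}
F(\omega+\xi,B)&=F(\omega+\xi,B')=F(\omega+\varphi'_*\xi,B')\\
&=F(\omega+\varphi'_*\xi,B)=F(\omega+(\phi_s\times\mathrm{id})_*\xi,B).
\end{align*}
By the second observation, the two ends agree for every $\omega$. Thus $(\phi_s\times\mathrm{id})_*a-a\in\N(B)$. Differentiating in $s$ gives $L_{X_h}a\in\N(B)$. In the same way \eqref{eq:slide} gives $L_{\partial_z}a\in\N(B)$.

Hence $L_{X_h}J=L_{\partial_z}J=0$ on $V_-$. On any compact part of $D$ the function $h$ is arbitrary. So $J$ is locally invariant under all translations and under rotations about the vertical direction. It is therefore a constant multiple of $\partial_z$.
\end{proof}

\begin{proposition}\label{prop:vort}
Let $B\in\X\setminus\{0\}$. Then $F(\omega,B)$ depends on $\omega$ only through $H(\omega,B)$.
\end{proposition}

\begin{proof}
We must show that $\int a\wedge\beta=0$ implies $a\in\N(B)$. This property passes to limits $B_n\to B\ne0$ in $\X$, and also in $\X^{1-}$ in case (a). Indeed, fix $\theta$ with $\int\theta\wedge\beta\ne0$. There are $\lambda_n\to0$ with $\int(a-\lambda_n\theta)\wedge\beta_n=0$, and we use the continuity of $F$. So we may assume that $Z=Z(B)$ is finite.

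In case (b), Lemma~\ref{lem:vort} shows that $J_1(\omega,B)$ is a constant multiple of $B$ on $M\setminus Z$, and hence on $M$ by continuity. The claim follows by integrating along the line $\omega+t\curl a$.

In case (a), take coordinates centred at each zero and put $\pi(x)=k(|x|/r)\,x$ there. Here $k$ is smooth and nondecreasing, with $k=0$ on $[0,1]$ and $k=1$ on $[2,\infty)$. Extend $\pi$ by the identity. Since $\beta=O(|x|)$, the form $\pi^*\beta-\beta$ is $O(r)$ in $C^0$ and bounded in $C^1$. So $\pi^*\beta\to\beta$ in $\X^{1-}$ as $r\to0$, and it is enough to treat $\pi^*\beta$ for a fixed small $r$.

For $0<t\le1$ the map $\pi_t=(1-t)\pi+t\,\mathrm{id}$ is a diffeomorphism. Let $\tau$ be a diffeomorphism supported in the balls $|x|<r$ and moving their centres, so that $\pi\tau=\pi$. As $t\to0$, both $\pi_t^*\beta$ and $(\pi_t\tau)^*\beta$ tend to $\pi^*\beta$ in $\X$. Their zero sets are the fixed disjoint sets $Z$ and $\tau^{-1}Z$. Apply Lemma~\ref{lem:vort} and the limit argument above, with $\theta$ supported away from both sets. We find that $\N(\pi^*\beta)$ contains every $a$ that satisfies $\int a\wedge\pi^*\beta=0$ and vanishes near one of the two sets. Any $a$ with $\int a\wedge\pi^*\beta=0$ is a sum of two such forms, by a partition of unity and a correction by a multiple of $\theta$.
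\end{proof}

\medskip
\noindent\textbf{Step 4: Dependence on the magnetic field.}
Fix $c\in\R$. For $B\in\X\setminus\{0\}$ put $F_c(B)=F(\omega,B)$, where $\omega$ is any field with $H(\omega,B)=c$. This function is invariant under the identity component of $\mathrm{SDiff}(M)$. Locally it is given by $F(c\,\omega_0/H(\omega_0,B),B)$ with $\omega_0$ fixed. So in case (a) it is continuous in the $\X^{1-}$ topology. In case (b) its derivative in the direction $\curl b$ is $\int b(J)\mu$ for a continuous field $J$.

\begin{lemma}\label{lem:chain}
Let $\beta_t=\beta_0+d\alpha_t$ be a smooth path of constant helicity. Suppose that all $\alpha_t$ are supported in a compact subset $K$ of a nonempty connected open set on which no $\beta_t$ has zeros. Then $F_c(\beta_t)$ is constant.
\end{lemma}

\begin{proof}
It suffices to argue near $t=0$, with $\alpha_0=0$. Cover $K$ by flow boxes $V_1,\dots,V_N$ of $\beta_0$, each relatively compact in a larger one, such that $V_j\cap V_{j+1}\ne\emptyset$. Repetitions are allowed. Take $\chi_j\in C_c^\infty(V_j)$ with $\sum\chi_j=1$ on $K$. For $0<j<N$ take $\theta_j$ supported in $V_j\cap V_{j+1}$ with $\int\theta_j\wedge\beta_0\neq0$.

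By \eqref{eq:hel} and the implicit function theorem, there are $\lambda_j(t)=O(t)$ such that
$$
\beta^j=\beta_0+d\big((\chi_1+\dots+\chi_j)\alpha_t+\lambda_j(t)\theta_j\big)
$$
has the helicity of $\beta_0$. Set $\beta^0=\beta_0$ and $\beta^N=\beta_t$. The difference $\beta^j-\beta^{j-1}$ has a primitive supported in a fixed compact subset of $V_j$. For small $t$, this subset lies in the flow box $V$ of $\beta^{j-1}$ swept out by the lines that start at the bottom of $V_j$, with the same coordinate $z$. Moreover, $\beta^j$ is admissible in $V$. Thus $\beta^{j-1}\approx_V\beta^j$ by Proposition~\ref{prop:box}.

Choose $\omega=\curl a$ with $a$ supported outside $\overline V$ and $H(\omega,\beta^{j-1})=c$. Then $H(\omega,\beta^j)=c$ as well, and Proposition~\ref{prop:move} gives $F_c(\beta^{j-1})=F_c(\beta^j)$.
\end{proof}

\begin{lemma}\label{lem:morse}
$F_c$ is constant along every smooth path $\beta_t$ of nondegenerate fields with constant helicity.
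\end{lemma}

\begin{proof}
Let $Z=Z(\beta_0)$, and fix $\theta$ supported away from $Z$ with $\int\theta\wedge\beta_0\ne0$.

\emph{Case (b).} Let $b$ vanish near $Z$ and satisfy $\int b\wedge\beta_0=0$. There is a path $\beta_0+d(tb+\lambda(t)\theta)$ of constant helicity with $\lambda(0)=\lambda'(0)=0$. Lemma~\ref{lem:chain} applies to it for small $t$, so $\int b(J)\mu=0$. Hence $J$ is a constant multiple of $B_0$ off $Z$, and so everywhere. Thus $DF_c$ is proportional to the derivative of the helicity at every nondegenerate field, which proves the claim.

\emph{Case (a).} We argue near $t=0$. After a volume-preserving isotopy we may assume that $Z(\beta_t)=Z$. Near each zero, the radial homotopy formula gives a primitive $\alpha_t$ of $\beta_t-\beta_0$ whose derivatives of order $j\le2$ are $O(|t||x|^{2-j})$. Let $\chi$ be a cut-off function equal to $1$ near the origin, and put
$$
\beta_{t,r}=\beta_t-d\big(\chi(x/r)\alpha_t\big)+\lambda_r(t)\,d\theta ,
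$$
with one cut-off term for each zero. The number $\lambda_r(t)=O(r|t|)$ is chosen to keep the helicity equal to that of $\beta_0$.

We have $|\beta_{t,r}-\beta_0|\le C|t|\dist(\cdot,Z)$, with $C$ independent of $r$. Since $\beta_0$ is nondegenerate, $\beta_{t,r}$ has no zeros outside $Z$ for $|t|<t_0$, where $t_0$ is independent of $r$. The exact form $\beta_{t,r}-\beta_0$ vanishes on small balls around $Z$, so it has a primitive, smooth in $t$, that vanishes on smaller balls. Lemma~\ref{lem:chain} gives $F_c(\beta_{t,r})=F_c(\beta_0)$. Finally, $\beta_{t,r}-\beta_t$ is $O(r)$ in $C^0$ and bounded in $C^1$. Letting $r\to0$ gives $F_c(\beta_t)=F_c(\beta_0)$.
\end{proof}

\medskip
\noindent\textbf{Step 5: Conclusion.}
Let $B_0,B_1\in\X$ have the same helicity $m\ne0$. As in \cite{KPY1}, since $\curl$ has infinitely many eigenvalues of each sign, there is a field $B_*$ that is $H$-orthogonal to both and satisfies $mH(B_*,B_*)>0$. Going through $B_*$, we join $B_0$ to $B_1$ by a smooth path in the open set $\{mH(B,B)>0\}$.

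The $1$-jets of exact fields fill the bundle of divergence-free $1$-jets. In this bundle the degenerate zeros form a closed set. It consists of a stratum of codimension $4$, where $DB$ has rank two, and strata of higher codimension. By Thom's transversality theorem on $M\times[0,1]$, an arbitrarily small perturbation makes the path nondegenerate for all but finitely many $t$. Rescale the perturbed path to have helicity $m$. By Lemma~\ref{lem:morse} and continuity, $F_c$ is constant along it. Letting the perturbation tend to zero, we obtain $F_c(B_0)=F_c(B_1)$.

Put $\mathfrak H(\omega,B)=(H(B,B),H(\omega,B))$. On the set $\{B\ne0\}$ this map is a submersion onto $\R^2$, so it has a smooth local section through each pair. Take two pairs in this set with the same image, and sections $\varsigma,\varsigma'$ through them. We have shown that $F\circ\varsigma=F\circ\varsigma'$ off the line $m=0$. By continuity the same holds on that line. Hence $F=f\circ\mathfrak H$ on $\{B\neq0\}$. Locally $f=F\circ\varsigma$, so $f$ is continuous, and it is $C^1$ in case (b). The identity $F=f\circ\mathfrak H$ extends by density to the whole domain of $F$. \qed

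\section{Appendix: Folding and first integrals}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:fold}}

The basic map folds a slab into a thin snake that fills almost all of it. Below, $C$ denotes constants independent of $\eta$, $p$ and $n$.

\begin{lemma}\label{lem:snake}
Let $0<\eta\le1/20$ and $0<p\le\eta^2/2$. Put $Q=[-2\eta,1+2\eta]^3$ and $Q'=[4\eta,1-4\eta]^3$. There is a volume-preserving diffeomorphism $T$, isotopic to the identity through such maps supported in the interior of $Q$, with the following properties.
\begin{itemize}
\item[(i)] For $\Delta=\diag(1,1,1/p)$, the first and second derivatives of $\Delta T\Delta^{-1}$ are bounded by $\eta^{-C}$.
\item[(ii)] If $L=\diag(\ell_1,\ell_2,\ell_3)$ has positive entries with $p=\eta\ell_1/\ell_3$, and $L'=\diag(\eta\ell_1,\ell_2,\ell_3/\eta)$, then $\|L\,dT\,(L')^{-1}\|\le3$ on $Q'$.
\end{itemize}
\end{lemma}

\begin{proof}
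Define a Lipschitz function on $\R^2$ by $S^0(x,w)=\min(x,w)-xw$ on $[0,1]^2$, extended to be odd and $2$-periodic in $w$, and zero for $x\notin[0,1]$. Then $|S^0_x|\le1$. The function $x+S^0_w$ equals $x$ for $x\notin[0,1]$. For $x\in[0,1]$ it is the indicator function of $\{x>\dist(w,2\mathbb Z)\}$. So it is nondecreasing in $x$, that is, $1+S^0_{xw}\ge0$ as a distribution. In the strip $0<x<1$,
$$
S^0_{xx}=S^0_{ww}=\nu_--\nu_+,\qquad 1+S^0_{xw}=\nu_-+\nu_+,\qquad \nu_\pm=\sum_{j\in\mathbb Z}\delta(x\mp w-2j).
$$
Let $S^1$ be $1-\eta$ times the convolution of $S^0$ with a standard mollifier of radius $\eta$. Then $|S^1_x|\le1$ and $1+S^1_{xw}\ge\eta$, and the derivatives of order $j$ are $O(\eta^{-j})$. For $2\eta\le x\le1-2\eta$ the mollifications of $\nu_+$ and $\nu_-$ have disjoint supports. So at each such point there are $\kappa\ge0$ and $e=\pm1$ with
\begin{equation}\label{eq:wave}
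S^1_{xx}=S^1_{ww}=e\kappa,\qquad 1+S^1_{xw}=\eta+\kappa .
\end{equation}

Take $\chi:\R\to[0,1]$ supported in $[0,1]$ and equal to $1$ on $[2\eta,1-2\eta]$, with $|\chi'|\le1/\eta$ and $\chi^{(j)}=O(\eta^{-j})$. Put
$$
S(x,y,\bar z)=p\,\chi(y)\chi(\bar z)\,S^1(x,\bar z/p).
$$
Then $1+S_{x\bar z}\ge\eta-p/\eta\ge\eta/2$. Therefore the generating-function equations
$$
\bar x=x+S_{\bar z}(x,y,\bar z),\qquad z=\bar z+S_x(x,y,\bar z)
$$
define a diffeomorphism $T(x,y,z)=(\bar x,y,\bar z)$. It preserves area on each plane $y=\mathrm{const}$, and it is the identity outside the support of $S$. The functions $tS$, $0\le t\le1$, give the isotopy.

In the variables $w=\bar z/p$ and $\zeta=z/p$, the generating function is $\chi(y)\chi(pw)S^1(x,w)$. Its derivatives up to order three are $O(\eta^{-3})$, so implicit differentiation gives (i).

On $Q'$ we have $|\bar z-z|\le p$, so both cut-offs equal $1$. By \eqref{eq:wave},
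$$
d\bar x=(\eta+\kappa)\,dx+e\kappa\,dw,\qquad d\zeta=e\kappa\,dx+(\eta+\kappa)\,dw .
$$
With $\tau=\kappa/(\eta+\kappa)\in[0,1)$, this becomes
$$
\begin{pmatrix}d\bar x\\ \eta\,dw\end{pmatrix}
=\begin{pmatrix}1+\tau&e\tau\\-e\tau&1-\tau\end{pmatrix}
\begin{pmatrix}\eta\,dx\\ d\zeta\end{pmatrix}.
$$
This matrix has norm at most $3$, and it is the $(x,z)$-block of $L\,dT\,(L')^{-1}$. The remaining block is $1$. This proves (ii).
\end{proof}

We now iterate. Put $\eta_n=20^{-n}$, and take concentric cubes $Q_1\supset Q_2\supset\cdots$, with $Q_1$ of side one and consecutive sides in the ratio $(1-8\eta_n)/(1+4\eta_n)$. They decrease to a cube $Q_\infty$ of positive size. Put $L_1=\diag(1,1,40)$ and
$$
L_{n+1}=L_n\diag(\eta_n,1,\eta_n^{-1})\quad(n\text{ odd}),\qquad
L_{n+1}=L_n\diag(1,\eta_n,\eta_n^{-1})\quad(n\text{ even}).
$$
Write $L_n=\diag(r_n,r_n',r_n'')$. Then $\det L_n=40$, and
$$
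C^{-n}\le r_n/r_n'\le C^n,\qquad r_n\le C^n\,20^{-n^2/4},\qquad \max(r_n,r_n')/r_n''\le\eta_n/2 .
$$
For odd $n$, let $T_n$ be the map of Lemma~\ref{lem:snake} with $\eta=\eta_n$ and $p=\eta_nr_n/r_n''$, conjugated by the homothety taking $(Q,Q')$ to $(Q_n,Q_{n+1})$. For even $n$, do the same with $x$ and $y$ exchanged and $p=\eta_nr_n'/r_n''$. Put $\Phi_0=\mathrm{id}$ and $\Phi_n=T_1\circ\dots\circ T_n$.

The entries of $L_n$ and $L_{n+1}$ agree with those of $r_n\Delta$ up to factors $C^{\pm n}$. So by (i), the maps $L_nT_nL_n^{-1}$ and $L_nT_nL_{n+1}^{-1}$ have first derivatives at most $C^n$ and second derivatives at most $C^n/r_n$. By (ii), the second map has derivative at most $3$ on $L_{n+1}Q_{n+1}$, and it sends this set into $L_nQ_n$.

Let $E_n=\Phi_{n-1}L_n^{-1}$, considered on $L_nQ_n$. Since $E_{n+1}=E_n\circ(L_nT_nL_{n+1}^{-1})$, the chain rule gives
$$
\|dE_n\|\le3^n,\qquad \|d^2E_{n+1}\|\le9\|d^2E_n\|+3^nC^n/r_n .
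$$
As $r_n$ is nonincreasing, it follows that both $E=E_n$ and $E=\Phi_nL_n^{-1}=E_n\circ(L_nT_nL_n^{-1})$ satisfy
$$
\|dE\|\le C^n,\qquad\|(dE)^{-1}\|\le C^n,\qquad\|d^2E\|\le C^n/r_n\qquad\text{on }L_nQ_n .
$$
The bound on the inverse uses $\det dE=1/40$.

Let $X$ be horizontal. The field $Y=L_{n*}X$ satisfies $|Y|\le C^nr_n$ and $|dY|\le C^n$, because the third row of $dX$ vanishes. Here $C$ may depend on $X$. Pushing $Y$ forward by the two maps $E$, we see that on the set $\Phi_{n-1}(Q_n)=\Phi_n(Q_n)$ both $\Phi_{n-1*}X$ and $\Phi_{n*}X$ are bounded by $C^nr_n$, with derivatives bounded by $C^n$. Outside this set they coincide. By interpolation,
$$
\|\Phi_{n*}X-\Phi_{n-1*}X\|_{C^s}\le C^nr_n^{1-s},
$$
which is summable for every $s<1$. If $X$ is supported in $Q_\infty$, then $\Phi_{n*}X$ is supported in $\Phi_n(Q_n)$. It then satisfies the same bound itself, and tends to zero. \qed

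\subsection{Proof of Lemma~\ref{lem:int}}

As in \cite{KPY2}, the aim is to find a family of invariant tori and destroy it. Sard's theorem is not available for $C^1$ functions, and we use two other results.

The first is due to Alberti, Bianchini and Crippa \cite[Theorem 2.5]{ABC}. For a compactly supported Lipschitz function on $\R^2$, almost every level set has finite length, and each of its connected components is a point or a simple closed Lipschitz curve.

The second is the classical Poincar\'e--Kneser theory, see \cite{ABZ}. Consider a continuous flow without fixed points on a closed connected surface. If it has a closed orbit, then all its recurrent orbits are closed. Otherwise the surface is a torus, and the flow is a time change of the suspension of a circle homeomorphism with irrational rotation number. In that case the flow is uniquely ergodic, every orbit accumulates at every recurrent point, and the asymptotic cycle is nonzero and has irrational slope.

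Let $\Omega_B$ be the open invariant set where $B\ne0$ and $dP_B\ne0$.

\smallskip
\emph{1. For no $B$ does $\Omega_B$ contain a closed orbit.}
On such an orbit $dP_B$ is an invariant covector, so the linearized return map $R\in SL_2(\R)$ has trace $2$. In a small flow box with $\rho=1$, add $\epsilon\,d(h\,dz)$ to $\beta$, where $h=\chi(z)(x^2+y^2)/2$ near the orbit and $\int\chi=1$. The orbit survives, and $R$ is composed with a rotation through the angle $\pm\epsilon$. The trace becomes $2\cos\epsilon+b\sin\epsilon$ for a constant $b$, and this differs from $2$ for small $\epsilon\ne0$. But by continuity the orbit still lies in $\Omega$ for the perturbed field, a contradiction.

\smallskip
\emph{2. A regular torus.}
Suppose that some $P=P_B$ is not constant. By continuity we may assume that $Z(B)$ is finite, so that $\Omega_B\ne\emptyset$. Cover $M\setminus Z(B)$ by countably many small flow boxes, each relatively compact in a larger one. On the base of each box $P$ induces a $C^1$ function of two variables, which we extend to a compactly supported one.

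Almost every point of $\Omega_B$ is recurrent, and $P$ is a submersion on $\Omega_B$. So there is a recurrent point $q\in\Omega_B$ whose value $c=P(q)$ is not in $P(Z(B))$ and satisfies the conclusion of \cite{ABC} for every box. In each base, the components of the level $c$ other than points are simple closed curves or arcs running to the boundary. We call them \emph{traces}. The products of the traces with the intervals of their boxes are charts of a topological surface. It injects continuously into $P^{-1}(c)$ and carries the flow. Let $\Sigma$ be its component through $q$.

We claim that $\Sigma$ is compact. Choose finitely many of the boxes, with compact sub-boxes whose interiors cover $P^{-1}(c)$. If only finitely many traces of $\Sigma$ meet the bases of these sub-boxes, the claim is clear. Otherwise, since the total length is finite, $\Sigma$ has closed traces of arbitrarily small diameter meeting these bases.

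There is $r>0$ such that any such closed trace of diameter less than $r$ is carried by the flow, in a time close to $1$, onto another closed trace meeting one of these bases. The two enclose the same $\beta$-area. Only finitely many traces have diameter at least $r$, and each closed one encloses a positive area. Hence a closed trace enclosing a sufficiently small area $\kappa$ has diameter less than $r$, and starting from it we can repeat this step indefinitely. By the isoperimetric inequality and the finiteness of the length, only finitely many traces enclose the area $\kappa$. So one of them returns to itself and sweeps out a compact open subset of $\Sigma$. This subset is all of $\Sigma$, which proves the claim.

By Part 1, the recurrent orbit of $q$ is not closed. So $\Sigma$ is a torus on which every orbit accumulates at $q$. Since $\Omega_B$ is open and invariant, $\Sigma\subset\Omega_B$.

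\smallskip
\emph{3. A change of flux.}
Take a smooth field $Y$ with $Y\cdot\nabla P>0$ near $\Sigma$. Its flow identifies a neighbourhood $U\subset\Omega_B$ of $\Sigma$ with $\Sigma\times[-\delta,\delta]$, so that the slices $\Sigma_t$ are the invariant tori $P=c+t$. None of them carries a closed orbit. Their asymptotic cycles in $H_1(U;\R)$ depend continuously on $t$, by unique ergodicity, and have irrational slope. So they all lie on one line.

Let $\theta,\theta'$ be smooth closed $1$-forms near $U$ giving a basis of $H^1(U;\R)$, with $\theta$ annihilating this line. Put $U_+=\Sigma\times[0,\delta]$. All time averages of $\theta(B)$ in $U_+$ vanish, so $\int_{U_+}\theta\wedge\beta=0$.

Take a smooth function $h$ supported in the interior of $U$ and equal to $1$ near $\Sigma_0$. Put $\beta'=\beta+\epsilon\,d(h\theta')$, with $\epsilon\neq0$ small. Then $B'\ne0$ and $Y\cdot\nabla P_{B'}>0$ on $U$. The flows on $\Sigma_0$ and $\Sigma_\delta$ are unchanged, so $P_{B'}$ is constant on each of these two tori. Hence the levels of $P_{B'}$ foliate $U_+$ by invariant tori, which have no closed orbits by Part 1. As before, their asymptotic cycles lie on one line. It is the same line, because $\Sigma_0$ is one of these tori. Therefore $\int_{U_+}\theta\wedge\beta'=0$ as well. But by Stokes' theorem
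$$
\int_{U_+}\theta\wedge(\beta'-\beta)=\pm\epsilon\int_{\Sigma_0}\theta\wedge\theta'\ne0 .
$$
This contradiction proves the lemma. \qed

\end{document}
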